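\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,xspace}
\usepackage[vlined,linesnumbered,ruled]{algorithm2e}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\EX}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\minset}{\textsc{MinSet}\xspace}
\newcommand{\fs}{\mathcal{S}}
\newcommand{\ui}{\mathcal{I}}

\title{Set Selection under Explorable Stochastic Uncertainty\\ via a Descending Target}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the set selection problem, each of $n$ hidden values lies in a known interval and can be revealed by a query. The task is to find the cheapest of $m$ given subsets, together with its value, using few queries. Suppose that the values are independent and that each lies in the upper half of its interval with probability at least~$\tau$. Megow and Schl\"oter proved that a competitive ratio of $\mathcal{O}(\frac1\tau\log^2 m)$ is then achievable without knowing the distributions, with a constant that depends on the intervals. We give a short, self-contained proof of their theorem using a different algorithm. It covers greedily towards a target value and lowers the target whenever no query promises enough progress. The analysis uses one potential function. It also improves the ratio to $\mathcal{O}(\frac1\tau\log m)$, which answers their question about the second logarithmic factor.
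\end{abstract}

\section{Introduction}

An algorithm working under \emph{explorable uncertainty} initially sees only an interval for each number in its input. It can learn a number by paying for a query, and it should pay for as few queries as possible before it can certify a solution.

We study the \emph{set selection problem} (\minset) in this model. An instance consists of intervals $\ui=\{I_1,\dots,I_n\}$ and a family $\fs$ of $m$ subsets of $\ui$. Interval $I_i$ contains a value $w_i$. It is either \emph{non-trivial}, $I_i=(L_i,U_i)$, or \emph{trivial}, $I_i=\{w_i\}$ with $L_i=U_i=w_i$. Querying $I_i$ reveals $w_i$, and each query may depend on the earlier answers. Writing $w(S)=\sum_{I_i\in S}w_i$, we have to determine $w^*=\min_{S\in\fs}w(S)$ and a set that attains it.

Let $\ALG$ be the number of queries made by an algorithm, and let $\OPT$ be the smallest number of queries that solves the instance for the same values. If an adversary picks the values, it can force every deterministic algorithm to make $\Omega(n)\cdot\OPT$ queries~\cite{EHK16}. Megow and Schl\"oter~\cite{MS23} therefore considered a stochastic variant. Here the $w_i$ are independent random variables with unknown distributions, and an algorithm is \emph{$c$-competitive} if $\EX[\ALG]\le c\cdot\EX[\OPT]$. Guarantees are expressed through the \emph{balancing parameter}
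\[
  \tau=\min_{I_i\in\ui}\ \PR\Big[w_i\ge \frac{L_i+U_i}{2}\Big].
\]

\subsection{The Covering Formulation}\label{sec:covering}

We use the covering formulation of~\cite{MS23}. Let $L_S=\sum_{I_i\in S}L_i$ and $U_S=\sum_{I_i\in S}U_i$. Once the intervals in $Q\subseteq\ui$ have been queried, the best known lower bound on $w(S)$ is
\[
  L_S(Q)=L_S+\sum_{I_i\in S\cap Q}(w_i-L_i).
\]
The instance is solved, and $Q$ is called \emph{feasible}, if some set minimizing $L_S(Q)$ contains no unqueried non-trivial interval. Such a set is cheapest and its value is known. An algorithm can test this condition from the answers it has seen. For the analysis, we use that $Q$ is feasible if and only if
\begin{equation}\label{eq:feasible}
  L_S(Q)\ge w^*\qquad\text{for all }S\in\fs .
\end{equation}
Indeed, if $Q$ is feasible, then $\min_S L_S(Q)$ is the value of a set and hence at least $w^*$. Conversely, \eqref{eq:feasible} gives $w^*\le L_{S^*}(Q)\le w(S^*)=w^*$ for a cheapest set $S^*$. So $S^*$ minimizes $L_S(Q)$, and all its non-trivial intervals are in $Q$ because each of them has $w_i>L_i$.

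Thus we face $m$ covering constraints in which both the coefficients $w_i-L_i$ and the common target $w^*$ are unknown.

\subsection{Our Results}\label{sec:results}

Let $u_i=U_i-L_i$ be the width of $I_i$, and let $s$ be the smallest positive width ($s_{\min}$ in~\cite{MS23}). We assume throughout that some set contains a non-trivial interval, since otherwise no query is needed. The main theorem of Megow and Schl\"oter~\cite[Theorem~5.1]{MS23} gives, for $\tau>0$, an algorithm with competitive ratio $\mathcal{O}(\frac1\tau\cdot\log m\cdot\bar\rho(\gamma))$, where
\[
  \gamma=\frac2s,\qquad D=\max_{S,S'\in\fs}(U_S-L_{S'}),\qquad
  \bar\rho(\gamma)=\lceil\ln(\gamma mD)\rceil+\lceil\ln m\rceil .
\]
They treat the numerical parameters as constants, so that this ratio is $\mathcal{O}(\frac1\tau\log^2m)$, and they ask whether the second logarithmic factor is needed.

We give a simpler proof of this theorem, which also removes that factor. Our algorithm is deterministic, runs in polynomial time, and has competitive ratio at most
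\[
  \frac{32}{\tau}\ln\Big(1+\frac{\Delta}{s}\Big)\ \le\ \frac{32}{\tau}\,\bar\rho(\gamma),
  \qquad\text{where}\quad
  \Delta=\max_{I_i\in\ui}\ u_i\cdot|\{S\in\fs: I_i\in S\}| .
\]
The ratio is $\mathcal{O}(\frac1\tau\log m)$ whenever the positive widths differ by at most a factor polynomial in $m$, however large the sets are.

The simplification comes from how we treat the unknown $w^*$. Every iteration of the algorithm in~\cite{MS23} approximates a greedy step for all possible values of $w^*$ at once. To do so, it makes queries for logarithmically many trial values and for two greedy criteria, each of which needs its own analysis. We keep one target $t$, one greedy criterion and a guess $k$ for $\OPT$. If some query promises to remove a $\frac1{2k}$ fraction of the residual demand for $t$, we make it. If none does and $k\ge\OPT$, then $t$ cannot be $w^*$, and we lower it. Neither action increases the residual demand. The usual greedy analysis therefore continues across changes of the target, and a wrong target causes no extra cost.

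\subsection{Further Previous Work}

\subsubsection{Previous Work on Query Problems}

The query model goes back to Kahan~\cite{Kah91}. Erlebach, Hoffmann and Kammer~\cite{EHK16} studied adversarial set selection. Stochastic models have also been considered for sorting~\cite{CHLT21}, for orienting hypergraphs~\cite{BDE21} and for finding an approximate minimum~\cite{AN25}. Schl\"oter~\cite{Sch25} applied the covering formulation to knapsack.

The closest work is~\cite{MS23}, and we know of no other proof of its main theorem. Besides the covering formulation, we take two ideas from it. The first is to evaluate a query optimistically, as if $w_i$ were $U_i$, for a trial value of $w^*$. The second is that an outcome in the upper part of the interval realizes a proportional share of this optimistic value.

\subsubsection{Previous Work on Covering Problems}

The averaging argument in Lemma~\ref{lem:average} is the classical one for greedy covering, and bounds that are logarithmic in the largest gain of a single element are classical as well~\cite{Chv79,Dob82,Wol82}. Our residual demand adds up the two measures, total deficit and number of violated constraints, that~\cite{MS23} treats separately in its adaptation of Dobson's algorithm~\cite{Dob82}.

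The \textsc{Saturate} algorithm of Krause, McMahan, Guestrin and Gupta~\cite{KMGG08} also covers several objectives up to a common level, and also reads a failure of the greedy algorithm as evidence that the level is too high. It has full information, searches for the level by bisection, and starts afresh for each level. Queries cannot be undone, so we lower the level within a single greedy run. Guessing the optimum by doubling is a standard technique~\cite{CK06}, and our only probabilistic step is the usual proof of Wald's identity~\cite{Wal44}. The proofs below use none of these works as a black box.

\subsection{Outline}

Section~\ref{sec:greedy} defines the greedy values and proves two inequalities about them. Section~\ref{sec:minset} gives the algorithm and proves the main theorem. Appendix~\ref{app:time} checks the running time.

\section{Covering with a Fixed Target}\label{sec:greedy}

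Fix a realization of the values. For a non-trivial interval $I_i$, let $\xi_i=(w_i-L_i)/u_i\in(0,1)$ be the relative position of $w_i$ in $I_i$. For a query set $Q$ and a \emph{target} $t\in\mathbb{R}$, define the \emph{residual demands}
\[
  r_S(Q,t)=
  \begin{cases}
    t-L_S(Q)+s & \text{if } L_S(Q)<t,\\
    0 & \text{otherwise,}
  \end{cases}
  \qquad\qquad
  R(Q,t)=\sum_{S\in\fs}r_S(Q,t).
\]
They are non-decreasing in $t$. The extra summand $s$ keeps positive demands from becoming arbitrarily small. The \emph{greedy values} are
\[
  g_i(Q,t)=\sum_{S\in\fs:\,I_i\in S}\min\{u_i,\,r_S(Q,t)\},
  \qquad\qquad
  G(Q,t)=\max_{I_i\in\ui\setminus Q}g_i(Q,t),
\]
with $G(\ui,t)=0$. Demands and greedy values depend only on the intervals and the revealed values. Each positive summand of $g_i(Q,t)$ lies between $s$ and $u_i$, so
\begin{equation}\label{eq:range}
  g_i(Q,t)=0\qquad\text{or}\qquad s\le g_i(Q,t)\le\Delta .
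\end{equation}

We first show that a query to $I_i$ realizes at least a $\xi_i$ fraction of its greedy value.

\begin{lemma}\label{lem:progress}
For all $Q$ and $t$ and every non-trivial $I_i\notin Q$, we have $R(Q\cup\{I_i\},t)\le R(Q,t)-\xi_i\, g_i(Q,t)$.
\end{lemma}

\begin{proof}
The query affects only the sets $S$ that contain $I_i$. The demand of such a set is either zero afterwards or drops by exactly $w_i-L_i=\xi_iu_i$. In both cases it drops by at least $\xi_i\min\{u_i,r_S(Q,t)\}$. Summing over these sets gives the claim.
\end{proof}

Next, we show that for the true target $w^*$ there is always a large greedy value.

\begin{lemma}\label{lem:average}
For every $Q$, we have $R(Q,w^*)\le 2\cdot\OPT\cdot G(Q,w^*)$.
\end{lemma}

\begin{proof}
We omit the arguments $(Q,w^*)$. Let $Q^*$ be a feasible query set of size $\OPT$, and let $B=Q^*\setminus Q$. Consider a set $S$ with $r_S>0$. By~\eqref{eq:feasible}, $L_S(Q\cup B)\ge w^*$, and so $\sum_{I_i\in S\cap B}u_i\ge w^*-L_S(Q)>0$. A positive sum of widths is also at least $s$. Averaging the two bounds gives $\sum_{I_i\in S\cap B}u_i\ge r_S/2$, and therefore
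\[
  \sum_{I_i\in S\cap B}\min\{u_i,r_S\}\ \ge\ \min\Big\{\sum_{I_i\in S\cap B}u_i,\ r_S\Big\}\ \ge\ \frac{r_S}{2}.
\]
This also holds if $r_S=0$. Summing over all $S$ yields $R/2\le\sum_{I_i\in B}g_i\le\OPT\cdot G$.
\end{proof}

\section{\minset under Uncertainty}\label{sec:minset}

We now prove the main result, with $s$, $\Delta$, $\gamma$ and $\bar\rho$ as in Section~\ref{sec:results}.

\begin{theorem}\label{thm:main}
Let $\tau>0$. There is a deterministic polynomial-time algorithm for \minset under uncertainty with competitive ratio at most $\frac{32}{\tau}\ln(1+\Delta/s)\le\frac{32}{\tau}\,\bar\rho(\gamma)$.
\end{theorem}

Given the current query set $Q$ and a guess $k\ge 1$ for $\OPT$, call a target $t$ \emph{admissible} if
\[
  R(Q,t)\le 2k\cdot G(Q,t).
\]
This is the inequality of Lemma~\ref{lem:average} with $t$ and $k$ in place of $w^*$ and $\OPT$. Algorithm~\ref{alg:main} queries greedily and lowers its target just enough to keep it admissible. We refer to the iteration of the outer loop with guess $k$ as \emph{phase~$k$}.

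\begin{algorithm}[ht]
  \KwIn{The intervals $\ui$ and the family $\fs$.}
  $Q\gets\emptyset$; $k\gets1$\;
  \While{$Q$ is not feasible}{
    $t\gets$ the largest admissible target\;\label{line:start}
    \While{$R(Q,t)>0$}{
      Query the $I_i\notin Q$ with largest $g_i(Q,t)$, breaking ties by index; $Q\gets Q\cup\{I_i\}$\;\label{line:query}
      $t\gets$ the largest admissible target that is at most $t$\;\label{line:lower}
    }
    $k\gets2k$\;
  }
  \caption{Greedy algorithm with a descending target.}
  \label{alg:main}
\end{algorithm}

The maxima in Lines~\ref{line:start} and~\ref{line:lower} exist. Every $t\le\min_SL_S(Q)$ is admissible. The admissible targets are bounded from above, because $G\le\Delta$ while $R(Q,t)\to\infty$ as $t\to\infty$. The suprema are attained because $R$ and $G$ are left-continuous in $t$. In Line~\ref{line:query} we have $G(Q,t)\ge R(Q,t)/(2k)>0$, so the chosen interval exists and is non-trivial. As no interval is queried twice, every phase ends.

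The following two lemmas hold for every realization. The first limits the number of phases.

\begin{lemma}\label{lem:last}
If phase $k$ is executed and $k\ge\OPT$, then $Q$ is feasible at its end.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:average}, $w^*$ is admissible throughout the phase. Hence $t\ge w^*$ holds after Line~\ref{line:start}, and Line~\ref{line:lower} preserves this. The phase ends with $R(Q,t)=0$, that is, with $L_S(Q)\ge t\ge w^*$ for all $S$.
\end{proof}

The second bounds the cost of a phase when a query to $I_i$ is counted with weight $\xi_i$.

\begin{lemma}\label{lem:phase}
The set $Q_k$ of intervals queried in phase $k$ satisfies $\sum_{I_i\in Q_k}\xi_i\le4k\ln(1+\Delta/s)$.
\end{lemma}

\begin{proof}
Consider the potential $\Phi=R(Q,t)+2ks$ for the current $Q$ and $t$. After Line~\ref{line:start}, admissibility and~\eqref{eq:range} give $\Phi\le2k(\Delta+s)$. At the end of the phase, $\Phi=2ks$. Lowering $t$ does not increase $\Phi$.

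When $I_i$ is chosen in Line~\ref{line:query}, we have $0<R(Q,t)\le2k\,g_i(Q,t)$, and thus also $s\le g_i(Q,t)$ by~\eqref{eq:range}. Hence $\Phi\le4k\,g_i(Q,t)$. By Lemma~\ref{lem:progress}, the query multiplies $\Phi$ by at most $1-\xi_i/(4k)\le e^{-\xi_i/(4k)}$. Over the whole phase,
\[
  2ks\ \le\ 2k(\Delta+s)\cdot\exp\Big(-\frac1{4k}\sum_{I_i\in Q_k}\xi_i\Big),
\]
and taking logarithms gives the claim.
\end{proof}

It remains to add up the phases and take expectations.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\OPT=0$, then no phase is executed. Otherwise, by Lemma~\ref{lem:last}, the algorithm stops after a phase with $k<2\cdot\OPT$, so the guesses of all phases sum to less than $4\cdot\OPT$. By Lemma~\ref{lem:phase}, the final query set $Q$ satisfies, for every realization,
\begin{equation}\label{eq:pathwise}
  \sum_{I_i\in Q}\xi_i\ \le\ 16\ln(1+\Delta/s)\cdot\OPT .
\end{equation}

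Consider a non-trivial interval $I_i$. The algorithm does not see $w_i$ before it queries $I_i$. The event $I_i\in Q$ is therefore determined by the values $w_j$ with $j\ne i$, and so it is independent of $\xi_i$. Moreover, $\EX[\xi_i]\ge\frac12\PR[\xi_i\ge\frac12]\ge\frac\tau2$. Summing over the non-trivial intervals, we get
\begin{equation}\label{eq:wald}
  \EX\Big[\sum_{I_i\in Q}\xi_i\Big]=\sum_{i:\,u_i>0}\PR[I_i\in Q]\cdot\EX[\xi_i]\ \ge\ \frac\tau2\cdot\EX[\ALG].
\end{equation}
Together, \eqref{eq:pathwise} and~\eqref{eq:wald} give $\EX[\ALG]\le\frac{32}{\tau}\ln(1+\Delta/s)\cdot\EX[\OPT]$.

To compare with $\bar\rho(\gamma)$, note that $u_i\le U_S-L_S\le D$ whenever $I_i\in S$, so $\Delta\le mD$. Also $\Delta\ge s$, since some set contains a non-trivial interval. Thus $1+\Delta/s\le2\Delta/s\le\gamma mD$, which implies $\ln(1+\Delta/s)\le\bar\rho(\gamma)$. The running time is verified in Appendix~\ref{app:time}.
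\end{proof}

\section{Final Remarks}

The centers of the intervals play no role in Algorithm~\ref{alg:main}, and the distributions enter the proof only through~\eqref{eq:wald}. The ratio is therefore at most $\frac{16}{\mu}\ln(1+\Delta/s)$, where $\mu$ is the minimum of $\EX[\xi_i]$ over the non-trivial intervals. If $\PR[\xi_i\ge\theta]\ge p$ for all of them, then $\mu\ge\theta p$. So the same algorithm handles all the alternative balancing parameters suggested in~\cite{MS23}. No step uses the signs of the values, so negating the instance gives the corresponding result for finding a set of maximum value.

Megow and Schl\"oter show that no deterministic algorithm has a ratio below $2/\tau$, and that achieving $(1-\alpha)\ln m$ is NP-hard for every fixed $\alpha>0$. We do not know whether the product of the two factors is necessary. Our bound also still depends logarithmically on the ratio between the widths. This dependence can be avoided when all values are known~\cite{KY05}, and we leave open whether it can be avoided under uncertainty.

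\appendix

\section{Running Time}\label{app:time}

Algorithm~\ref{alg:main} makes at most $n$ queries. Since $\OPT\le n$, it has at most $\lceil\log_2n\rceil+1$ phases. Only the computation of the targets needs an explanation.

A target $t$ is admissible if and only if $t\le\min_SL_S(Q)$ or $2k\,g_i(Q,t)-R(Q,t)\ge0$ for some non-trivial $I_i\notin Q$. For fixed $i$, the points $L_S(Q)$ and $L_S(Q)+u_i-s$, for $S\in\fs$, cut the real line into at most $2m+1$ pieces, where each cut point belongs to the piece on its left. On each piece, $2k\,g_i(Q,\cdot)-R(Q,\cdot)$ is affine. Lines~\ref{line:start} and~\ref{line:lower} thus amount to solving $\mathcal{O}(nm)$ linear inequalities in one variable.

The new target is the old target, a cut point, or the zero of one of these affine functions. The cut points and the functions do not depend on the old target. For rational limits and values, all targets therefore have polynomial encoding length.

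\end{document}
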